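\documentclass[11pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lmu}{\ensuremath{\text{\L}\mu}}
\newcommand{\Lmuw}{\ensuremath{\text{\L}\mu^{\omega}}}
\newcommand{\LSO}{\ensuremath{\text{\L SO}}}
\newcommand{\LMSO}{\ensuremath{\text{\L MSO}}}
\newcommand{\LFP}{\ensuremath{\text{\L FP}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Prop}{\texttt{Prop}}
\newcommand{\Pos}{\mathbb{P}_{>0}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}

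\title{{\L}ukasiewicz $\mu$-calculus and second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Janin--Walukiewicz theorem identifies the modal $\mu$-calculus with the bisimulation-invariant fragment of monadic second-order logic. We prove a counterpart for \Lmu, the {\L}ukasiewicz modal $\mu$-calculus of Mio and Simpson, which describes systems with both nondeterminism and probability. Over finite systems, the \emph{polyadic} version of \Lmu, whose formulas are evaluated at tuples of states, defines exactly the bisimulation-invariant properties expressible in \emph{full} second-order {\L}ukasiewicz logic. The translation is effective and preserves values exactly, for arbitrary real transition probabilities. The same statement for two-valued logic is equivalent to $\mathrm{P}=\mathrm{NP}$. When the numbers in a system have a fixed denominator, the calculus also coincides with the invariant fragment of \emph{monadic} second-order {\L}ukasiewicz logic, and with the invariant part of the polynomial hierarchy. Finally, we show that completeness fails without tuples, and fails over infinite systems, even if approximation is allowed.
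\end{abstract}

\section{Introduction}

The standing of Kozen's modal $\mu$-calculus~\cite{Kozen} rests in large part on a theorem of Janin and Walukiewicz~\cite{JW}. Every property of transition systems that respects bisimilarity, and can be stated by quantifying over sets of states, can also be stated using least and greatest fixed points.

Mio and Simpson~\cite{MS} introduced the {\L}ukasiewicz modal $\mu$-calculus \Lmu\ with the aim of finding a logic of comparable standing for probabilistic systems. Its formulas take values in $[0,1]$. They are built from minimum and maximum, truncated addition and its dual, rational scalars, two modalities, and fixed points. As evidence of expressivity, Mio and Simpson encode the temporal logic PCTL. They name the Janin--Walukiewicz theorem among the features of Kozen's calculus that motivate their programme, but they give no analogue of it.

There is an evident second-order logic to compare with. The variables of \Lmu\ range over $[0,1]$-valued predicates, so one keeps the connectives and modalities and allows suprema and infima over states and over such predicates. We call the result \LMSO. If predicates of any arity may be quantified, we call it \LSO. This paper determines how these logics relate to fixed points.

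Our main result concerns the \emph{polyadic} calculus \Lmuw, in which the operators of \Lmu\ act on tuples of states, as in the two-valued calculi of Andersen~\cite{Andersen} and Otto~\cite{Otto}. We prove that, over finite systems, \Lmuw\ is exactly the bisimulation-invariant fragment of \LSO\ (Theorem~\ref{thm:main}). Thus any alternation of second-order quantifiers, applied to formulas that need be neither monotone nor continuous, can be traded for monotone fixed points. No approximation is involved, and the transition probabilities may be arbitrary reals.

Nothing of the kind is expected in two-valued logic. There the polyadic calculus captures the invariant part of polynomial time~\cite{Otto}, and second-order logic captures the polynomial hierarchy~\cite{Stockmeyer}, so the corresponding statement holds if and only if $\mathrm{P}=\mathrm{NP}$. The difference is that a monotone iteration in $[0,1]$ can take exponentially many steps. We use these steps to conduct an exhaustive search.

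Our second result concerns systems whose probabilities and propositional values have a fixed denominator. On these, monadic quantifiers already suffice: \Lmuw\ is the invariant fragment of \LMSO, and it defines exactly the invariant properties computable in the polynomial hierarchy (Theorem~\ref{thm:ph}). We deduce that its fixed-point alternation hierarchy collapses over finite Kripke structures if and only if the polynomial hierarchy collapses.

Lastly, we show that the two departures from the classical theorem are forced. The literal analogue, for \Lmu\ without tuples, is false already on finite words. Over infinite systems even \Lmuw\ is incomplete. In both cases there is an invariant property that no formula approximates with error below $\frac12$.

The results concern expressive power only. The formulas produced by our translation are far too large to be of use in verification.

\section{Polyadic {\L}ukasiewicz $\mu$-calculus}\label{sec:logics}

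A \emph{probabilistic nondeterministic transition system} (PNTS) consists of a set $S$ of states and a relation $s\to d$ between states and probability distributions on $S$. We write $s\leadsto t$ if $s\to d$ for some $d$ with $d(t)>0$. Paths and reachability refer to $\leadsto$. For $f\colon S\to[0,1]$ put
\[
\Diamond f(s)=\sup_{s\to d}\ \sum_{t\in S}d(t)f(t),\qquad \Box f=1-\Diamond(1-f),
\]
where $\sup\emptyset=0$. Fix a finite set \Prop\ of propositional letters.

\begin{definition}
A PNTS is \emph{alternating} if every state has at most one transition or has only transitions to Dirac distributions. A \emph{system} $M$ is a finite alternating PNTS with a function $\rho(P)\colon S\to[0,1]$ for each $P\in\Prop$.
\end{definition}

\begin{definition}
A \emph{bisimulation} is an equivalence relation on $S$ such that related states agree on every $\rho(P)$, and their transitions induce the same set of distributions on equivalence classes. The \emph{core} of a pointed system $(M,s)$ is the part of $M$ reachable from $s$, divided by its largest bisimulation. A \emph{property} is a function from pointed systems to $[0,1]$. It is \emph{invariant} if it takes the same value on any two pointed systems whose points are bisimilar in the disjoint union.
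\end{definition}

We use the standard facts that a pointed system is bisimilar to its core, that bisimilar pointed systems have isomorphic cores, and that the only bisimulation on a core is equality. A core is again alternating.

Markov chains and Kripke structures are alternating. Any other PNTS is brought into this form by replacing each transition $s\to d$ with a Dirac transition to a new state, marked by a new letter, whose only transition is to $d$. The original modalities become $\Diamond\Diamond$ and $\Box\Box$, and bisimilarity on the original states is Segala's strong bisimilarity~\cite{Segala}. Our results therefore apply to every finite PNTS, with the understanding that variables range over its transitions as well as its states.

Recall that $a\sqcup b=\max(a,b)$, $a\sqcap b=\min(a,b)$, $a\oplus b=\min(1,a+b)$ and $a\odot b=\max(0,a+b-1)$. Throughout, $q$ denotes a rational in $[0,1]$.

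\begin{definition}
The formulas of \Lmuw\ of \emph{dimension} $k$ are given by
\[
\phi::=X\mid P_i\mid\overline{P}_i\mid q\,\phi\mid\phi\sqcup\phi\mid\phi\sqcap\phi\mid\phi\oplus\phi\mid\phi\odot\phi\mid\Diamond_i\phi\mid\Box_i\phi\mid\sigma\phi\mid\mu X.\phi\mid\nu X.\phi,
\]
where $1\le i\le k$ and $\sigma\colon\{1,\dots,k\}\to\{1,\dots,k\}$. Formulas and variables denote functions $S^k\to[0,1]$. The values of $P_i$ and $\overline P_i$ at $\vec s$ are $\rho(P)(s_i)$ and $1-\rho(P)(s_i)$. Scalars and connectives act pointwise. The modalities act on coordinate $i$ with the others held fixed, and
\[
\sem{\sigma\phi}(s_1,\dots,s_k)=\sem{\phi}(s_{\sigma(1)},\dots,s_{\sigma(k)}).
\]
The binders denote least and greatest fixed points. A closed formula \emph{defines} the property $(M,s)\mapsto\sem{\phi}(s,\dots,s)$.
\end{definition}

Dimension one is the calculus \Lmu\ of~\cite{MS}. A formula of dimension $k$ is a formula of \Lmu, with labelled modalities, evaluated on a product of $k$ copies of the system.

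\begin{definition}
The formulas of \LSO\ are given by
\[
\Phi::=1\mid X(\vec x)\mid P(x)\mid x=y\mid\neg\Phi\mid q\,\Phi\mid\Phi\sqcup\Phi\mid\Phi\oplus\Phi\mid\Pos\Phi\mid\Diamond_{x\to y}\Phi\mid\sup_x\Phi\mid\sup_X\Phi.
\]
State variables $x,y$ range over $S$. A relation variable $X$ of arity $r\ge0$ ranges over all functions $S^r\to[0,1]$. Equality has value $0$ or $1$, and $\neg\Phi$ has value $1-\Phi$. The threshold $\Pos\Phi$ has value $1$ if $\Phi>0$, and $0$ otherwise. The modality $\Diamond_{x\to y}$ binds $y$, and its value is $\Diamond f(x)$, where $f(y)$ is the value of $\Phi$. A formula whose only free variable is one state variable defines a property. The \emph{monadic} fragment \LMSO\ allows only arities $0$ and $1$.
\end{definition}

We obtain $\sqcap,\odot,\Box$ and $\inf$ by duality. The formula $[\Phi<\Psi]=\Pos(\Psi\odot\neg\Phi)$ is a two-valued comparison, from which $[\Phi\le\Psi]$ and $[\Phi=\Psi]$ are derived. The relation $x\leadsto y$ is $\Pos\Diamond_{x\to z}(z=y)$. Classical second-order logic is included by writing $\Pos X(\vec x)$ for its atoms.

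\begin{theorem}\label{thm:main}
From any \LSO\ formula $\Phi(x)$ one can compute a closed \Lmuw\ formula whose value on every pointed system is the value of $\Phi$ on its core. A property is definable in \Lmuw\ if and only if it is invariant and definable in \LSO.
\end{theorem}

The first assertion is proved in Sections~\ref{sec:fp}--\ref{sec:search}. The second follows from it and the next proposition.

\begin{proposition}\label{prop:sound}
Every property definable in \Lmuw\ is invariant and definable in \LSO.
\end{proposition}

\begin{proof}
Let $h$ be the inclusion of the reachable part of a system, or the quotient map of a bisimulation. Then $\Diamond(f\circ h)=(\Diamond f)\circ h$. So composition with $h$ in each coordinate commutes with all operators other than the binders. It also preserves arbitrary suprema and infima, and hence commutes with the binders by transfinite induction on approximants. A formula thus has the same value on a pointed system as on its core.

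For definability, read the $k$ coordinates as state variables and the fixed-point variables as $k$-ary relation variables. Suppose $\Phi$ translates $\phi$. Since a least fixed point is the infimum of the prefixed points, $\mu X.\phi$ is translated by
\[
\inf_X\Big(X(\vec x)\sqcup\sup_{\vec y}\,[X(\vec y)<\Phi(\vec y)]\Big).
\]
Greatest fixed points are dual, and the other cases are immediate.
\end{proof}

\section{Encoding first-order quantifiers and order}\label{sec:fp}

This section reduces Theorem~\ref{thm:main} to a statement about linearly ordered systems. The plan is that of Otto~\cite{Otto}, adapted to real values and probabilistic transitions.

It is convenient to use an intermediate logic \LFP. Its atoms are rational constants, $X(\vec x)$, $P(x)$ and $\neg P(x)$. It has no equality. Formulas are closed under scalars, the four binary connectives, $\Diamond_{x\to y}$, $\Box_{x\to y}$, $\sup_x$, $\inf_x$, and the fixed points $[\mu X(\vec x).\Phi](\vec y)$ and $[\nu X(\vec x).\Phi](\vec y)$. For a nullary variable we just write $\mu Y.\Phi$.

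Every \LFP\ formula is monotone in its relation variables. As in~\cite{MS}, a formula without free relation variables can be negated by dualising it, and $\Pos\Phi$ can be written as $\mu Y.(Y\oplus\Phi)$. Simultaneous fixed points reduce to nested ones by Beki\'c's principle.

\begin{lemma}\label{lem:polyadic}
From an \LFP\ formula $\Phi(x)$ one can compute a closed \Lmuw\ formula that agrees with it on every $(M,s)$ in which all states are reachable from $s$.
\end{lemma}

\begin{proof}
By adding arguments to relation variables, we may assume that in each subformula $[\mu X(\vec x).\Psi](\vec y)$ the free state variables of $\Psi$ are among $\vec x$, and likewise for $\nu$. Let the state variables be $x_1,\dots,x_m$. We use dimension $k=m+2$. Coordinate $i\le m$ holds $x_i$, coordinate $c=m+1$ is auxiliary, and coordinate $k$ holds $s$ and is never changed. An $r$-ary relation is represented by a function of the first $r$ coordinates. Write $[j{:=}i]$ for the substitution that copies coordinate $i$ to coordinate $j$.

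We define the translation $\Psi^*$ by induction. Atoms and connectives are translated directly, with a substitution to put the arguments of a relation variable in place. The formula $\Diamond_{x_i\to x_j}\Psi$ becomes $[j{:=}i]\Diamond_j\Psi^*$. The formula $[\mu X(\vec x).\Psi](\vec y)$ becomes $\sigma(\mu X.\tau\Psi^*)$. Here $\sigma$ copies $\vec y$ to the first $r$ coordinates, while $\tau$ copies the first $r$ coordinates to the positions of $\vec x$ and puts $s$ everywhere else. Every fixed point of $\tau\Psi^*$ depends only on the first $r$ coordinates, so the fixed points on the two sides correspond.

For quantifiers we need a maximum over successors, whereas $\Diamond$ takes averages. Suppose $\psi$ does not depend on coordinate $c$, and put
\[
\langle j\rangle\psi=[c{:=}j]\ \mu Y.\,[j{:=}c]\,\Diamond_j(\psi\sqcup Y).
\]
A fixed point $Y$ here does not depend on coordinate $j$. Its value $a$ at $\vec s$ is therefore subject just to the equation $a=\Diamond(f\sqcup a)(s_c)$, where $f(t)$ is the value of $\psi$ with $t$ in coordinate $j$. If $f(t)>a$ for some successor $t$ of $s_c$, the right side exceeds $a$. Hence the least solution is the maximum of $f$ over the successors, or $0$ if there are none. So $\langle j\rangle\psi$ is the maximum of $\psi$ over one $\leadsto$-step in coordinate $j$, and it does not depend on coordinate $c$. Since every state is reachable from $s$, we can translate $\sup_{x_j}\Psi$ as
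\[
[j{:=}k]\ \mu Z.\,(\Psi^*\sqcup\langle j\rangle Z).
\]
The remaining operators are dual.
\end{proof}

The next proof uses partition refinement, which is not monotone. We make it monotone by naming its stages, a method due to Gurevich and Shelah~\cite{GS}; see also~\cite{Leivant}.

\begin{lemma}\label{lem:order}
There is an \LFP\ formula that defines a strict linear order on every core.
\end{lemma}

\begin{proof}
Let $X$ be a strict weak order on $S$, that is, a linear ordering $C_1<\dots<C_l$ of the classes of a partition. The \emph{signature} of $s$ is the list of its propositional values followed by
\begin{equation}\label{eq:signature}
\Diamond 1_{C_1}(s),\ \dots,\ \Diamond 1_{C_l}(s).
\end{equation}
Since the system is alternating, \eqref{eq:signature} determines the set of distributions that $s$ induces on classes. If the entries sum to $0$, the set is empty. If they sum to $1$, its only member is \eqref{eq:signature} itself. Otherwise it consists of the Dirac distributions on the classes with entry $1$.

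Let $G(X)\supseteq X$ be obtained by ordering each class lexicographically by signature. Put $X^0=\emptyset$ and $X^{i+1}=G(X^i)$. When this sequence stabilises, its partition is a bisimulation. On a core its limit is therefore a linear order.

The operator $G$ is defined by a formula of \LSO\ without equality or second-order quantifiers. Indeed, $E(v,u)=\neg X(v,u)\sqcap\neg X(u,v)$ says that $v$ is in the class of $u$, and $\Diamond_{s\to v}E(v,u)$ is the corresponding entry of \eqref{eq:signature}. Lexicographic comparison then needs only comparisons of values and quantifiers over states. Pushing negations to the atoms gives \LFP\ formulas $G^+(X,X')$ and $G^-(X,X')$ such that
\[
G^+(X^i,1-X^i)=X^{i+1},\qquad G^-(X^i,1-X^i)=1-X^{i+1}.
\]
In particular, $X^1$ and its complement are definable.

Let $a,b,c$ range over pairs of states, and let $|b|$ be the least $i$ with $b\in X^i$, or $\infty$ if there is none. Write $G^\pm_c$ for $G^\pm(I(c,\cdot),O(c,\cdot))$, and take the least solution of
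\begin{align*}
I(b,a)&=\big(X^1(b)\sqcap X^1(a)\big)\ \sqcup\ \sup_c\big(O(c,b)\sqcap G^+_c(b)\sqcap G^+_c(a)\big),\\
O(b,a)&=\big(X^1(b)\sqcap\neg X^1(a)\big)\ \sqcup\ \sup_c\big(O(c,b)\sqcap G^+_c(b)\sqcap G^-_c(a)\big).
\end{align*}
We claim that $I(b,\cdot)=X^{|b|}$ and $O(b,\cdot)=1-X^{|b|}$ when $|b|<\infty$, and that both are $0$ otherwise. For these intended values, $O(c,b)\sqcap G^+_c(b)$ says exactly that $|b|=|c|+1<\infty$. They therefore form a prefixed point, and bound the least solution from above. Equality follows by induction on $|b|$, because whenever $1<|b|<\infty$ there is a pair $c$ with $|c|=|b|-1$. The required order is $I(b,b)$.
\end{proof}

From now until the end of Section~\ref{sec:search}, systems are pointed and \emph{ordered}, with states $1,\dots,n$. We write $\LFP_<$ for \LFP\ with additional atoms $x<y$ and $x\le y$. Equality and inequality are then definable.

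\section{From real quantifiers to Boolean quantifiers}\label{sec:real}

A second-order quantifier ranges over a continuum. In this section we replace it by a quantifier over bit strings of polynomial length. The argument follows Sontag's treatment of linear arithmetic~\cite{Sontag}. Here, however, the coefficients are arbitrary reals that come from the system, so we must keep track of how they are used.

The \emph{multipliers} of a system are the numbers $p_{st}=\Diamond 1_{\{t\}}(s)$. Its \emph{data} $\vec z$ consist of the constant $1$, the values $\rho(P)(s)$, and $n$ bits that indicate the distinguished state.

\begin{definition}
A \emph{program} is a straight-line program with instructions $g+g'$, $-g$ and $p_{st}\cdot g$, where $g$ and $g'$ are inputs or earlier results. A polynomial $c\in\mathbb Z[\vec p\,]$ is \emph{presented} by a program computing $u\mapsto cu$. A \emph{form} is a linear combination of real variables and data, with coefficients in $\mathbb Z[\vec p\,]$. To compute a form is to compute presentations of its coefficients.
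\end{definition}

Given presentations of a list of polynomials, we can present their sum and their product in polynomial time, the latter by composing programs. The same holds for the determinant of a matrix of polynomials. For this we use the theorem of Mahajan and Vinay~\cite{MV}: one can construct in polynomial time an acyclic graph, with edges labelled by matrix entries or by $\pm1$, such that the determinant is the sum over all source-to-sink paths of the product of the labels. Replace each edge by the program for its label, and add the incoming values at each vertex.

A \emph{predicate} assigns to each system with $n$ states a function $R\colon\{0,1\}^m\to\{0,1\}$, where $m$ is a polynomial in $n$. All running times below are polynomial in $n$, and the algorithms know $n$ but not the system.

\begin{definition}
A predicate is \emph{digital} if, for some fixed $k$, it can be written
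\[
R(w)\iff Q_1w_1\cdots Q_kw_k.\ A(w,w_1,\dots,w_k,\sgn\ell_1,\dots,\sgn\ell_h).
\]
Here each $Q_i$ is $\exists$ or $\forall$, the $w_i$ are bit strings of polynomial length, $A$ is decidable in polynomial time, and $\ell_1,\dots,\ell_h$ are forms in the data alone, computed in polynomial time from $w,w_1,\dots,w_k$.
\end{definition}

Digital predicates are closed under complement.

\begin{lemma}\label{lem:linear}
For each \LSO\ formula $\Phi(x)$ there are a constant $k$ and formulas
\[
F_n(y)=Q_1\vec u_1\cdots Q_k\vec u_k.\ \theta,
\]
computable in polynomial time, such that on each system with $n$ states the value of $\Phi$ is the only $y$ satisfying $F_n$. All variables range over $[0,1]$, and $\theta$ is a Boolean combination of sign conditions on forms.
\end{lemma}

\begin{proof}
We define the graph of each subformula, for each assignment of states to its free state variables. A free relation variable of arity $r$ becomes $n^r$ real variables. Atoms, connectives and thresholds have graphs given by linear conditions, as in~\cite[Section~2]{MS}.

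For $\sup_t\Psi$ and $\Diamond_{s\to t}\Psi$, quantify existentially over the $n$ values $y_t$ of $\Psi$. In the first case require $y=\max_t y_t$. In the second require $y=\sum_tp_{st}y_t$ if $\sum_tp_{st}=1$, and $y=\max_tp_{st}y_t$ otherwise. This is correct because the system is alternating. If $F(X,y')$ defines the graph of $\Psi$, then the graph of $\sup_X\Psi$ is defined by
\[
\forall X,y'.\big(F(X,y')\to y'\le y\big)\ \wedge\ \forall y''<y.\,\exists X,y'.\big(F(X,y')\wedge y'>y''\big).
\]
Finally, take a disjunction over the possible distinguished states.

Each step multiplies the size by a polynomial. It adds a bounded number of quantifier blocks, since a conjunction or disjunction of prenex formulas with a common quantifier pattern and disjoint bound variables has a prenex form with that pattern. The number of nested steps depends only on $\Phi$.
\end{proof}

\begin{proposition}\label{prop:digital}
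For each \LSO\ formula $\Phi(x)$ there are a digital predicate $R$ and a polynomial-time map from strings $w$ to a polynomial $D_w\in\mathbb Z[\vec p\,]$ and a form $N_w$ in the data, with the following property. On every system some $w$ satisfies $R$, and for each such $w$ we have $D_w>0$ and $\Phi=N_w/D_w$.
\end{proposition}

\begin{proof}
Take $F_n$ from Lemma~\ref{lem:linear}. Put $\vec u_0=y$, and let $d_j$ be the length of $\vec u_j$. We define finite sets $L_j$ of forms in $\vec u_0,\dots,\vec u_j$. The set $L_k$ consists of the forms in $\theta$, together with $u$ and $1-u$ for every variable $u$. For $j\ge1$, write each $\ell\in L_j$ as $a_\ell\cdot\vec u_j+b_\ell$, where $b_\ell$ does not involve $\vec u_j$. Then $L_{j-1}$ consists of all determinants
\begin{equation}\label{eq:det}
\det\begin{pmatrix}a_{\ell_0}|_J&b_{\ell_0}\\ \vdots&\vdots\\ a_{\ell_r}|_J&b_{\ell_r}\end{pmatrix},
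\end{equation}
where $0\le r\le d_j$, the $\ell_i$ lie in $L_j$, and $J$ is a set of $r$ coordinates. These are forms, by linearity in the last column. The case $r=0$ retains $u$ and $1-u$ for the earlier variables. Now fix a system.

\paragraph{Signs determine truth.}
We claim that the truth of $Q_{j+1}\vec u_{j+1}\cdots Q_k\vec u_k.\,\theta$ depends only on the signs of the forms in $L_j$. This is clear for $j=k$. To pass from $j$ to $j-1$, it suffices to show that the signs of $L_{j-1}$ determine which sign patterns of $L_j$ occur as $\vec u_j$ varies over $\mathbb R^{d_j}$. The pattern itself records whether $\vec u_j$ is in the unit cube.

A pattern is a finite system of inequalities $\epsilon_i\ell_i>0$ and $\epsilon_i\ell_i\ge0$, with $\epsilon_i=\pm1$. Consider the cone
\[
K=\Big\{\lambda\ge0\ \Big|\ \sum_i\lambda_i\epsilon_ia_{\ell_i}=0\Big\},
\]
which does not depend on the earlier variables, and put $b(\lambda)=\sum_i\lambda_i\epsilon_ib_{\ell_i}$. By Motzkin's transposition theorem~\cite[Section~7.8]{Schrijver}, the pattern fails to occur exactly when some $\lambda\in K$ has $b(\lambda)<0$, or has $b(\lambda)=0$ and gives positive weight to a strict inequality. If such a $\lambda$ is written as a sum of vectors on extreme rays of $K$, one of the summands is again such a vector. So only extreme rays need be considered.

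On an extreme ray, the vectors $a_{\ell_i}$ with $\lambda_i>0$ form a minimal dependent family. Say there are $r+1$ of them, of rank $r$. Choose $J$ so that their restrictions still have rank $r$. The cofactors of the last column of \eqref{eq:det} then form a nonzero dependency among the restrictions, and this is unique up to a scalar. Hence $b(\lambda)$ is a fixed nonzero multiple of \eqref{eq:det}. This proves the claim.

\paragraph{Naming points.}
Fix $\vec u_0,\dots,\vec u_{j-1}$. The points $\vec u_j$ of the cube that realise a given sign pattern of $L_j$, if there are any, form the relative interior of a polytope. Each vertex of this polytope is the unique solution of $d_j$ equations $\ell=0$ with $\ell\in L_j$. The average of a maximal affinely independent set of vertices lies in the relative interior.

Accordingly, a \emph{name} for $\vec u_j$ is a list of $e$ systems of $d_j$ such equations, where $1\le e\le d_j+1$. It denotes the average of their solutions. It is \emph{valid} if their determinants $\Delta_1,\dots,\Delta_e$ are nonzero and the average lies in the cube. By Cramer's rule, the point is a vector of forms in the earlier variables, divided by $D_j=e\prod_i\Delta_i^2$.

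Every pattern that occurs in the cube occurs at a point with a valid name. By the claim, each quantifier of $F_n$ can therefore be restricted to such points. The claim for $j=0$ shows that the unique solution $y$ of $F_n$ also has a valid name.

\paragraph{The predicate.}
Since $k$ is fixed, members of $L_j$ and names have codes of polynomial length. Let $w,w_1,\dots,w_k$ code names for $\vec u_0,\dots,\vec u_k$, with malformed codes counted as invalid. Substitute the named points into one another and clear the denominators $D_j$. The validity of each name, given that the earlier ones are valid, becomes a list of sign conditions on forms in the data alone. If all names are valid, the same is true of the atoms of $\theta$. The coefficients of these forms arise from a bounded number of rounds of sums, products and determinants of polynomial size. They can thus be presented in polynomial time.

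Let $A$ evaluate $\theta$ if all names are valid. Otherwise let $A$ be true exactly when the first invalid name is universally quantified, so that an invalid $w$ gives false. The resulting digital predicate $R(w)$ says that $w$ is a valid name for the solution of $F_n$. Take $N_w/D_w$ to be the point named by $w$.
\end{proof}

\section{Exhaustive search by monotone fixed points}\label{sec:search}

It remains to express digital predicates, and then the quotient $N_w/D_w$, in $\LFP_<$.

\subsection{Motivating the construction}

Identify strings of length $m$ with integers $0\le j<2^m$. Whatever the predicate $R$, the map
\[
T\colon\ j2^{-m}\ \longmapsto\ (j+R(j))\,2^{-m}
\]
is monotone. Iterating it from $0$ visits the strings in order and stops at the first one on which $R$ fails. For example, if $R$ takes the values $1,1,0,1$, the iteration is $0,\frac14,\frac12,\frac12,\dots$. So a single real fixed point can decide a universal quantifier over exponentially many strings.

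The difficulty is to define $T$ with monotone operations, since even reading the bits of $j$ is not monotone. We never compute such quantities by themselves. Instead we carry each one as a small perturbation of the argument. For instance, the tent map $t(y)=\min(2y,2-2y)$ is not monotone, but
\[
y+\tfrac14t(y)=\big(y\oplus\tfrac12y\big)\sqcap\big(\tfrac12\oplus\tfrac12y\big).
\]
This can be done gate by gate for any piecewise linear circuit. The idea is related to the removal of negations from slice functions~\cite{Berkowitz} and to Hrube\v{s}'s $\epsilon$-sensitive monotone computations~\cite{Hrubes}. Because the probabilities are arbitrary reals, the perturbation that results may be arbitrarily small. One further fixed point, which rounds to the grid, recovers its sign.

\subsection{Circuits}

A \emph{definable map} is given by an $\LFP_<$ formula $T(Y)$ whose free variables are at most a nullary variable $Y$ and the variable $x$ for the distinguished state. On each system it is a monotone map $[0,1]\to[0,1]$. Definable maps are closed under composition. If $Y$ does not occur free, we speak of a \emph{definable constant}.

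A \emph{circuit} has gates $g+g'$, $-g$, $\max(g,g')$ and $\lambda g$, where $\lambda$ is $\frac12$ or a multiplier $p_{st}$. Its inputs are real variables, the data, and finitely many fixed definable constants. It computes over $\mathbb R$. A \emph{monotone circuit} has gates $\sqcup,\sqcap,\oplus,\odot$, multiplication by $p_{st}$ or $1-p_{st}$, and multiplication by one of finitely many fixed rationals in $[0,1]$. It has the same inputs, together with $1-z$ for each input $z$ that is not a variable. A family of either kind, with one circuit for each $n$, is \emph{uniform} if it can be constructed in polynomial time. We usually omit the index $n$.

\begin{lemma}\label{lem:monotone}
Every uniform family of monotone circuits in one variable computes a definable map.
\end{lemma}

\begin{proof}
For suitable constants $c$ and $e$, index the gates by elements of $\{1,\dots,c\}\times S^e$. A relation on gates is then a finite family of relations on states. The relations that describe the wiring are computable in polynomial time. Every such relation is definable by a Datalog program over the successor relation, the first and last elements, and their negations~\cite{Papadimitriou,Graedel}. It is therefore definable from these in $\LFP_<$, using only $\sqcup,\sqcap,\sup$ and $\mu$.

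Take the least solution of an equation for a variable $V$ on gates, with one disjunct for each kind of gate. For example, if $W(g,g_1,g_2)$ says that $g$ is an $\oplus$-gate with arguments $g_1,g_2$, its disjunct is
\[
\sup_{g_1,g_2}\Big(W(g,g_1,g_2)\sqcap\big(V(g_1)\oplus V(g_2)\big)\Big).
\]
An input gate uses the formula for its input. For multipliers we quantify over $s,t$ as well, and use the identities
\[
p_{st}\,a=\Diamond_{s\to v}\big((v=t)\sqcap a\big),\qquad (1-p_{st})\,a=a\sqcap\Box_{s\to v}\big((v\ne t)\sqcap a\big).
\]
The circuit is acyclic, so the only solution assigns to each gate its value. Read off the output gate.
\end{proof}

In particular, $2^{-m}$ and $1-2^{-m}$ are definable constants for every polynomial $m$. Write $\clip(a)=\min(1,\max(0,a))$.

\begin{lemma}\label{lem:perturb}
Let $C(y)$ be a uniform family of circuits and $m$ a polynomial. There are numbers $\varepsilon=\varepsilon(n)>0$ such that $\varepsilon|C(y)|<2^{-m}$ for all $y\in[0,1]$, and such that
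\[
\widehat C(y)=\clip\big(y+\varepsilon\,C(y)\big)
\]
is a definable map.
\end{lemma}

\begin{proof}
By inserting identity gates $\max(g,g)$, arrange the circuit in layers, with the inputs in layer $0$ and each gate reading from the preceding layer. A gate $g$ in layer $l$ satisfies $|g|\le2^l$. Put $c=\frac14+\frac12y$, and associate with $g$ the two numbers
\[
g^\pm=c\pm2^{-l-2}g\ \in[0,1].
\]
We compute these by a monotone circuit. For the variable $y$ and any other input $z$,
\[
y^+=\tfrac14+\tfrac34y,\qquad y^-=\tfrac14+\tfrac14y,\qquad z^+=c+\tfrac14z,\qquad z^-=\tfrac12y+\tfrac14(1-z).
\]
For the gates,
\begin{align*}
(g+h)^\pm&=\tfrac12g^\pm+\tfrac12h^\pm,&
\max(g,h)^+&=\tfrac12(g^+\sqcup h^+)+\tfrac12c,\\
(-g)^\pm&=\tfrac12g^\mp+\tfrac12c,&
\max(g,h)^-&=\tfrac12(g^-\sqcap h^-)+\tfrac12c,\\
(\lambda g)^\pm&=\tfrac12\big(\lambda g^\pm+(1-\lambda)c\big)+\tfrac12c.
\end{align*}
Every sum on a right-hand side has nonnegative terms and total at most $1$, so it can be computed with $\oplus$.

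If the output $g$ is in layer $l$, put $a=g^+\odot\frac34$. Then $a\oplus a=\clip(y+2^{-l-1}C(y))$. Appending $m$ layers of identity gates to the circuit beforehand ensures that $\varepsilon=2^{-l-1}$ satisfies the stated bound. Now apply Lemma~\ref{lem:monotone}.
\end{proof}

\begin{lemma}\label{lem:round}
For every polynomial $m$, the maps $\lfloor y\rfloor_m$ and $\lceil y\rceil_m$, which round down and up to a multiple of $2^{-m}$, are definable.
\end{lemma}

\begin{proof}
Let $C$ be the $(m+1)$-fold iterate of the tent map. On $[0,1]$ it is nonnegative, and it vanishes exactly at the multiples of $2^{-m}$, which include $0$ and $1$. Each of the conditions $\widehat C(u)\le u$ and $u\le\widehat{-C}(u)$ therefore holds exactly at these multiples. By the Knaster--Tarski theorem,
\[
\lceil y\rceil_m=\mu Y.\big(y\sqcup\widehat C(Y)\big),\qquad\lfloor y\rfloor_m=\nu Y.\big(y\sqcap\widehat{-C}(Y)\big).\qedhere
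\]
\end{proof}

\begin{lemma}\label{lem:universal}
Suppose that a form $\ell_j(u)$, in the data and at most one variable, is computable in polynomial time from $j<2^m$. Then there is a uniform family of circuits $U(y,u)$ with $U(j2^{-m},u)=\ell_j(u)$ for all such $j$ and all $u\in[0,1]$.
\end{lemma}

\begin{proof}
If $y=j2^{-m}$, the leading bit of $j$ is $b=\clip(2^my-2^{m-1}+1)$. Repeating with $2y-b$ in place of $y$ extracts all the bits. Boolean gates can be simulated by $\max(g,h)$ and $1-g$. So a uniform circuit computes the text of a program for $\ell_j$, padded to a polynomial length $L$. We take this text to consist of one bit for each line and each instruction that the line could contain, with exactly one bit set in each line.

All these candidate instructions have values bounded in absolute value by $B=2^L$. For a bit $b$ and $|g|\le B$ we have $bg=\max(-Bb,\min(g,Bb))$. The circuit evaluates each line by multiplying every candidate by its bit and adding the results.
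\end{proof}

\subsection{Eliminating the quantifiers}

\begin{definition}
A definable map $T$ \emph{represents} a predicate $R$ on $m$ bits if, on every system,
\[
T(j2^{-m})=(j+R(j))\,2^{-m}\qquad(0\le j<2^m).
\]
\end{definition}

\begin{lemma}\label{lem:quantifier}
If a predicate $R(a,b)$ is representable, then so are $\forall b.R(a,b)$ and $\exists b.R(a,b)$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ have $m$ and $l$ bits, so that their concatenation is $j=a2^l+b$. Let $T$ represent $R$, and put $\eta=2^{-m-l}$ and $y'=y\oplus2^{-m}$. Define
\begin{align*}
T_\forall(y)&=\big\lfloor\mu Y.\,G(Y)\big\rfloor_m,&G(Y)&=y\sqcup\big(y'\sqcap T(Y)\big),\\
T_\exists(y)&=\big\lceil\nu Y.\,H(Y)\big\rceil_m,&H(Y)&=y\sqcup\big(y'\sqcap T(Y\odot(1-\eta))\big).
\end{align*}
Take $y=a2^{-m}$. Both $G$ and $H$ are monotone with values in $[y,y']$. The grid points $j\eta$ in $[y,y')$ correspond to the choices of $b$, and for these
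\[
G(j\eta)=H((j+1)\eta)=(j+R(j))\,\eta.
\]

Iterate $G$ from $y$. All iterates lie below its least fixed point. They advance one grid point at a time, until they meet a $j$ with $R(j)=0$ or arrive at $y'$. In the first case they have reached a fixed point below $y'$. In the second, $G(y')\ge G(y'-\eta)=y'$, so $y'$ is fixed. Thus $T_\forall(y)$ is $y'$ if $\forall b.R(a,b)$ holds, and $y$ otherwise.

Similarly, the iterates of $H$ from $y'$ lie above its greatest fixed point. They descend to $(j+1)\eta>y$ for the largest $j$ in the range with $R(j)=1$, and stop there. If there is no such $j$, they arrive at $y$, which is then fixed. Thus $T_\exists(y)$ is $y'$ if $\exists b.R(a,b)$ holds, and $y$ otherwise.
\end{proof}

\begin{proposition}\label{prop:represent}
Every digital predicate is representable.
\end{proposition}

\begin{proof}
We may assume $h\ge1$. Replace the matrix $A(\vec w,\sgn\ell_1,\dots,\sgn\ell_h)$ by
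\[
\exists\vec\epsilon\in\{-1,0,1\}^h.\ \forall i\le h.\ \big(A(\vec w,\vec\epsilon\,)\wedge\sgn\ell_i=\epsilon_i\big),
\]
coding $\vec\epsilon$ and $i$ by bit strings in such a way that every string is a code. Let $j$ be the concatenation of $\vec w,\vec\epsilon$ and $i$, of length $m$. The new matrix can be written as $\alpha_j>0\vee\beta_j=0$, with forms $\alpha_j,\beta_j$ computable in polynomial time. Indeed, take $(\alpha_j,\beta_j)=(0,1)$ if $A(\vec w,\vec\epsilon\,)$ fails. Otherwise take $(\epsilon_i\ell_i,1)$ if $\epsilon_i\ne0$, and $(0,\ell_i)$ if $\epsilon_i=0$.

Put $\eta=2^{-m}$. Lemma~\ref{lem:universal} provides uniform circuits $C$ and $C'$ with
\[
C(j\eta)=\alpha_j,\qquad C'((j+1)\eta)=-|\beta_j|.
\]
The perturbations in Lemma~\ref{lem:perturb} are smaller than $\eta$. Hence $\lceil\widehat C(y)\rceil_m$ represents $\alpha_j>0$, and $\lfloor\widehat{C'}(y\oplus\eta)\rfloor_m$ represents $\beta_j=0$. The maximum of these two maps represents the matrix. Apply Lemma~\ref{lem:quantifier} once for each quantifier.
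\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:ordered}
From any \LSO\ formula $\Phi(x)$ one can compute an $\LFP_<$ formula with the same value on every ordered pointed system.
\end{theorem}

\begin{proof}
Take $R$, $N_w$ and $D_w$ from Proposition~\ref{prop:digital}, and let $T$ represent the complement of $R$. Iteration from $0$ shows that the definable constant $\mu Y.T(Y)$ equals $w2^{-m}$, where $w$ is the first string satisfying $R$. Supply this constant as the first input of the circuit of Lemma~\ref{lem:universal} for the forms $N_j-D_ju$. This gives a uniform family of circuits
\[
C(y)=N_w-D_w\,y=D_w\,(v-y),
\]
where $v\in[0,1]$ is the value of $\Phi$. As $D_w>0$, we have $\widehat C(y)>y$ for $y<v$, and $\widehat C(v)=v$. So $\mu Y.\widehat C(Y)$ has value $v$. All the constructions used are effective in $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
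In the formula of Theorem~\ref{thm:ordered}, replace $x<y$ by the formula of Lemma~\ref{lem:order}, and $x\le y$ by the negation of its converse. The result is an \LFP\ formula that agrees with $\Phi$ on cores. Lemma~\ref{lem:polyadic} turns it into an \Lmuw\ formula that does the same. By Proposition~\ref{prop:sound}, the value of this formula on any pointed system is its value on the core.
\end{proof}

\section{Monadic logic and the polynomial hierarchy}\label{sec:monadic}

Theorem~\ref{thm:main} implies that every invariant \LMSO\ property is definable in \Lmuw. We now prove the converse for systems with a fixed denominator. Call a system \emph{$N$-granular} if all its transition probabilities and propositional values are multiples of $1/N$. This class is closed under taking cores. For $N=1$ it is the class of finite Kripke structures, and $N=2$ adds fair coins.

\begin{lemma}\label{lem:monadic}
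On finite systems, \LMSO\ can express every formula of classical second-order logic whose basic relations are two-valued and definable in \LMSO.
\end{lemma}

\begin{proof}
Quantify over an injective function $S\to[0,1]$, and use it to order the states as $1,\dots,n$. Suppose that a function $\Theta$ on tuples of reals, of fixed length, has a graph definable in \LMSO. Then so does its iterate $\Theta^n$. Indeed, $\vec v=\Theta^n(\vec u)$ holds if and only if there are unary $\vec X$ with
\[
\vec X(1)=\vec u,\qquad\vec X(s+1)=\Theta(\vec X(s))\ \text{ for all }s<n,\qquad\vec v=\Theta(\vec X(n)).
\]
The same formula, with $\vec v=\vec X(s)$ as its last condition, defines $\Theta^{s-1}$ for a state variable $s$. Repeating the construction $e$ times defines $\Theta^{n^e}$. By composition it also defines $\Theta^i$, where $i<n^e$ is given by an $e$-tuple of states read in base $n$.

Take for $\Theta$ the doubling map modulo $1$ on $[0,1)$. Then $[\frac12\le\Theta^i(u)]$ is the binary digit of $u$ in position $i+1$. As $u$ varies, its first $n^e$ digits range over all $e$-ary relations on $S$. So a quantifier over such relations can be replaced by a quantifier over $u$.
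\end{proof}

\begin{theorem}\label{thm:ph}
Fix $N\ge1$. For an invariant property $F$ of $N$-granular systems, the following are equivalent.
\begin{enumerate}
\item $F$ is definable in \Lmuw.
\item $F$ is definable in \LMSO.
\item $F$ has rational values and is computable in polynomial time with an oracle from the polynomial hierarchy.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $(2)\Rightarrow(1)$.

For $(1)\Rightarrow(3)$, apply Propositions~\ref{prop:sound} and~\ref{prop:digital}. On $N$-granular systems, programs can be evaluated in polynomial time. So the predicate $R$, with the system as an additional input, lies in the polynomial hierarchy. Find a string $w$ satisfying it by prefix search, and output $N_w/D_w$.

For $(3)\Rightarrow(2)$, there are only finitely many systems with one state, and these can be treated by cases. For $n\ge2$, write $F=a/b$ in lowest terms, and choose $e$ so that $b<2^L$ with $L=n^e$. Order the states as in Lemma~\ref{lem:monadic}. The system is determined by the definable relations $p_{st}=i/N$ and $\rho(P)(s)=i/N$. The binary digits of $a$ and $b$, indexed by $e$-tuples, form relations in the polynomial hierarchy. Such relations are second-order definable~\cite{Stockmeyer}, and hence definable in \LMSO.

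We can therefore specify the reals $\alpha=a2^{-L}$ and $\beta=b2^{-L}$, by prescribing their first $L$ digits and requiring that $L$ doublings modulo $1$ send them to $0$. Now consider the map that sends $(u,v,r)$ to $(2u-1,\frac12v,r\oplus\frac12v)$ if $u\ge\frac12$, and to $(2u,\frac12v,r)$ otherwise. After $L$ iterations from $(\beta,y,0)$, its last component is $\beta y$. So the condition $\beta y=\alpha$ is definable, and $F$ is the supremum of the numbers $y$ that satisfy it.
\end{proof}

Count the \emph{alternations} of a formula as the largest number of changes between $\mu$ and $\nu$ along a branch of its syntax tree. We regard a nonempty finite word as a Kripke structure consisting of a single path, and assume that \Prop\ is large enough to code its letters. Such a structure is its own core.

\begin{corollary}
The polynomial hierarchy collapses if and only if, over finite Kripke structures, a fixed number of alternations suffices for all two-valued properties definable in \Lmuw.
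\end{corollary}

\begin{proof}
Suppose the hierarchy collapses to level $k$. By Theorem~\ref{thm:ph}, each property in question is a digital predicate on zero bits with $k$ quantifiers, because the signs of the data and multipliers determine a Kripke structure. It equals $T(0)$ for a representing map $T$. Proposition~\ref{prop:represent} builds $T$ by nesting $O(k)$ binders and $O(k)$ formulas from Lemma~\ref{lem:monotone}, or their duals. Apart from its inputs and the fixed formulas for order and successor, each formula from that lemma uses no binders or quantifiers other than $\mu$ and $\sup$. Lemma~\ref{lem:polyadic} translates $\sup$ using $\mu$ alone. So the number of alternations is $O(k)$, independently of the property.

Conversely, let $\phi$ have at most $a$ alternations. On a given structure, we express $\sem\phi(\vec s)\le y$ in linear arithmetic. Guess an upper bound $b_\psi\colon S^k\to[0,1]$ for each subformula $\psi$ not strictly inside a $\nu$-binder, where $k$ is now the dimension. Require $b_\phi(\vec s)\le y$, require $b_X=b_{\mu X.\psi}\ge b_\psi$ at each $\mu$-binder, and require the evident inequalities at atoms and at operators other than binders. For each maximal $\nu$-subformula $\chi$ and each $\vec t$, require
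\[
\forall y'.\ \big(\sem\chi(\vec t\,)\ge y'\to y'\le b_\chi(\vec t\,)\big),
\]
where free variables $X$ of $\chi$ are read as $b_X$, and the premise is expressed by the dual construction. This is correct by the Knaster--Tarski theorem. It yields a sentence of polynomial size with $O(a)$ quantifier blocks, whose truth is decidable in level $O(a)$ of the polynomial hierarchy~\cite{Sontag}.

For any language in the hierarchy, the property that the core is a word of that language is definable by Theorem~\ref{thm:ph}. If $a$ alternations always suffice, all these languages therefore lie in one level.
\end{proof}

\begin{remark}
The encoding of PCTL in~\cite{MS} needs only $\sqcup$, $\sqcap$, modalities, fixed points and thresholds. On Kripke structures, the polyadic calculus with just these operators is two-valued, so it defines only polynomial-time properties. It cannot take the place of \Lmuw\ in our theorems unless $\mathrm P=\mathrm{NP}$.
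\end{remark}

\section{Two counterexamples}\label{sec:limits}

We first show that tuples are needed. The proof is a counting argument of the kind used for real-time analog machines~\cite{Moore}. In both examples, the letter of a state is determined by which propositions are nonzero there.

\begin{proposition}
There is an invariant two-valued \LMSO\ property $F$ such that every closed formula of \Lmu\ differs from $F$ by at least $\frac12$ on some finite word.
\end{proposition}

\begin{proof}
Let $K$ consist of the words $u\#v_1\#\cdots\#v_r$, with $u,v_1,\dots,v_r\in\{0,1\}^+$, in which $u$ equals some $v_i$. Let $F$ say that all maximal paths from the distinguished state are finite and spell one and the same word of $K$. This is invariant. It is a polynomial-time property of the labelled graph of $\leadsto$, so it is definable by Lemma~\ref{lem:monadic}.

Let $\phi$ be a closed \Lmu\ formula with $h$ subformulas and distinct bound variables. Interpret each variable by the value of the subformula that binds it, working from the outside in. For a word $v$, let $r(v)\in[0,1]^h$ list the values of the subformulas at its first state. No transition enters the first state of a word $av$. Each fixed point can therefore be solved first on $v$ and then at that state, where the value of every modal subformula is an entry of $r(v)$. Thus $r(av)=f_a(r(v))$ for a tuple $f_a$ of modality-free $\mu$-terms that depends only on $\phi$ and $a$. By~\cite[Section~2]{MS}, each $f_a$ is piecewise linear, with finitely many pieces given by linear inequalities.

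It follows that, for $u\in\{0,1\}^l$, the condition that $\phi$ exceeds $\frac12$ on $u\#v$ is a Boolean combination of $2^{O(l)}$ linear inequalities in $r(v)$. Taking all $u$ together gives $2^{O(l)}$ hyperplanes in $\mathbb R^h$. As $h$ is fixed, they have $2^{O(l)}$ sign patterns. But $\{0,1\}^l$ has $2^{2^l}-1$ nonempty subsets. For large $l$, two different subsets are therefore listed by words $v,v'$ for which $r(v)$ and $r(v')$ have the same pattern. Choose $u$ in exactly one of them. Then $F$ distinguishes $u\#v$ from $u\#v'$, whereas $\phi$ exceeds $\frac12$ on both or on neither.
\end{proof}

The definitions of Section~\ref{sec:logics} also make sense for countably infinite systems, but the theorem does not extend to them.

\begin{proposition}
Over countable systems, there is an invariant two-valued \LSO\ property from which every closed formula of \Lmuw\ differs somewhere by at least $\frac12$.
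\end{proposition}

\begin{proof}
Let $Z$ have states $\mathbb Z$ and Dirac transitions from $i$ to $i+1$, with $P$ true exactly at the squares. For $e\in\mathbb N$, let $w_e$ be the infinite word read from $-e$. Choose a set $A\subseteq\mathbb N$ that is $\Sigma^1_2$ but not $\Delta^1_2$. Let $F$ say that, for some $e\in A$, all maximal paths from the distinguished state spell $w_e$. This is invariant. It is false on finite systems, since no $w_e$ is ultimately periodic. On infinite systems, second-order logic can quantify over a copy of arithmetic, so $F$ is definable in \LSO.

Represent $f\colon\mathbb Z^k\to[0,1]$ by its cut $\{(\vec s,r)\mid r\in\mathbb Q,\ r<f(\vec s)\}$. Conversely, read an arbitrary set of such pairs as a function, by taking suprema and clipping to $[0,1]$. Each operator of \Lmuw\ then becomes a positive arithmetical operator that returns a cut, and the fixed points correspond. So for closed $\phi$, the set of $e$ such that $\phi$ exceeds $\frac12$ on $(Z,-e)$ is definable in first-order arithmetic with nested least and greatest fixed points. All such sets are $\Delta^1_2$~\cite{Lubarsky,Bradfield}. Hence this set is not $A$.
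\end{proof}

\section{Related and future work}

The closest earlier result is Otto's theorem~\cite{Otto} that the two-valued polyadic $\mu$-calculus captures bisimulation-invariant polynomial time. We owe to it the strategy of ordering the bisimulation quotient. The Janin--Walukiewicz theorem itself was established for finite systems by Colcombet, Doumane and Kuperberg~\cite{CDK}, and extended to classes of coalgebras, with two-valued formulas, by Enqvist, Seifan and Venema~\cite{ESV}. For real-valued probabilistic logic, Wild, Schr\"oder, Pattinson and K\"onig~\cite{WSPK} prove an analogue of van Benthem's theorem, in which suitably invariant first-order formulas are approximated by modal ones. On finite systems, Theorem~\ref{thm:main} reaches second-order logic and gives exact equality, at the price of fixed points and tuples.

The replacement of real quantifiers by Boolean ones goes back to Sontag~\cite{Sontag}, and to Cucker and Koiran~\cite{CK} for machines with real inputs. Gr\"adel and Meer~\cite{GM} study second-order and fixed-point logics over the real field. Their fixed-point logic captures polynomial time over the reals. Recursion over integers is known to capture classes of the polynomial hierarchy in limit Datalog~\cite{Limit}, where discreteness is built into the domain. In our setting it has to be constructed, which is the role of Lemma~\ref{lem:round}. Algorithms for evaluating {\L}ukasiewicz $\mu$-terms are given in~\cite{MS,Kalorkoti}.

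With arbitrary real probabilities we have shown that the invariant fragment of \LMSO\ is contained in \Lmuw. The converse is proved only for a fixed denominator, since the coding in Lemma~\ref{lem:monadic} stores many bits in one real but not many reals.

\begin{question}
Is every \Lmuw\ property of finite systems with arbitrary real probabilities definable in \LMSO?
\end{question}

A second question concerns the alternating form. If variables range only over the states of a general PNTS, the appropriate equivalence is convex bisimilarity~\cite{Mio14}. The number of transitions is then not bounded in terms of the number of states, and our proof does not apply. We do not know whether the theorem survives.

Finally, the calculus of~\cite{MioThesis} also has multiplication as a connective. Its second-order counterpart leads to polynomial constraints, for which the names of Section~\ref{sec:real} are no longer sufficient. It would be interesting to know whether monotone fixed points can still eliminate the quantifiers there.

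\end{document}
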